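\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Diameters of finite monoids of nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diameter of a finite monoid, relative to a generating set, is the least $\ell$ such that every element is a product of at most $\ell$ generators. In 1991 Weber and Seidl showed that the largest diameter of a finite monoid of $n\times n$ matrices with nonnegative integer entries lies between $2^{n-2}$ and $\mathrm{e}^2n!$. We prove that it is $2^{\Theta(n)}$, and that this remains true when arbitrary nonnegative real entries are allowed. More precisely, we obtain the upper bounds $3^{n+o(n)}$ and $4^{n+o(n)}$, respectively. The main tool is an induction that removes one simple layer at a time from the top or the socle of a representation. It also shows that a finite monoid of rational matrices whose irreducible blocks have size at most $d$ has diameter less than $2\cdot9^{nd}$. For triangular rational matrices it determines the largest diameter to within a factor $O(n)$.
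\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Finite monoids of matrices include both the finite linear groups and the transition monoids of deterministic and unambiguous automata. Such a monoid may be arbitrarily large even when the dimension is fixed. The number of generators that must be multiplied together to reach a given element is, however, subject to bounds that depend on the dimension alone.

\begin{defn}
Let $\Sigma$ generate a finite monoid $S$. The {\em diameter} $\diam(\Sigma)$ is the least $\ell$ such that every element of $S$ is a product of at most $\ell$ elements of $\Sigma$. We write $D_{\N}(n)$ (resp.\ $D_{\R}(n)$) for the supremum of $\diam(\Sigma)$ over all sets $\Sigma$ of $n\times n$ matrices with nonnegative integer (resp.\ nonnegative real) entries that generate a finite monoid.
\end{defn}

Bounds for finite matrix monoids were first sought in order to decide finiteness; see \cite{Jacob,MS}. Weber and Seidl \cite{WS} proved that
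$$2^{n-2}\leq D_{\N}(n)\leq\lceil\mathrm{e}^2n!\rceil-2,$$
leaving open whether the growth is exponential or factorial. Panteleev \cite{Panteleev} showed that the largest diameter of a transformation semigroup of degree $n$ is $2^n\exp\big((1+o(1))\sqrt{(n/2)\ln n}\big)$, which improves the lower bound. For arbitrary rational matrices, an upper bound $2^{O(n^2\log n)}$ was obtained in \cite{BHKST}; see also \cite{AGLSW}, and \cite{KR} for a discussion of the remaining gap. A companion question of Weber and Seidl, on the degree of ambiguity of automata, was recently settled in \cite{KMRW}; it concerns the sizes of entries rather than the lengths of products. We know of no earlier bound of the form $2^{O(n)}$ for $D_{\N}(n)$ or $D_{\R}(n)$.

Our approach is modelled on an argument of Brookes and Miller \cite[Theorems 5.4 and 6.1]{BM}. They bound the $\mathcal{R}$-height of a stable semigroup of $\mathcal{L}$-height $n$ by $2^n-1$, by repeatedly factoring out the left socle and showing that each step costs a factor of two. We apply this scheme to a representation instead of a semigroup. We remove a simple layer from its socle, or dually from its top, and in the main application each dimension removed costs a factor of two. To make the induction close, we work with representations of directed graphs, and we prove that a layer worth removing can always be found at one of the two ends.

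Two further ingredients come from earlier work. The shortening of products of invertible maps by Schreier generators is taken from \cite{Panteleev}, and the use of reachable and useful sets of indices goes back to \cite{WS}. For integer entries these two ingredients, once combined, already give an exponential bound. For real entries they do not suffice, and the socle induction is needed.

Section \ref{sec:prelim} sets up the notation, and Section \ref{sec:inv} deals with invertible representations. The induction is carried out in Section \ref{sec:socle}, under a hypothesis for which Section \ref{sec:narrow} provides a criterion. The main results appear in Sections \ref{sec:main} and \ref{sec:blocks}, and are as follows.
\begin{itemize}[leftmargin=*]
\item $D_{\N}(n)\leq3^{n+o(n)}$ and $D_{\R}(n)\leq4^{n+o(n)}$. Hence both $D_{\N}(n)$ and $D_{\R}(n)$ are $2^{\Theta(n)}$.
\item If $\Sigma$ generates a finite monoid of rational $n\times n$ matrices whose irreducible blocks have size at most $d$, then $\diam(\Sigma)<2\cdot9^{nd}$.
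\item The largest diameter of a finite monoid of triangular rational $n\times n$ matrices lies between $2^{n-1}-1$ and $(2n+2)2^n$.
\end{itemize}
We do not determine the exact exponential rates of $D_{\N}(n)$ and $D_{\R}(n)$, nor do we decide whether a bound $2^{O(n)}$ holds for all finite monoids of rational matrices.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are finite-dimensional over a field of characteristic zero, and linear maps act on the right. For an element $s$ of a finite monoid, $s^{\omega}$ is the unique idempotent among the positive powers of $s$.

A {\em subgroup} of a finite monoid $S$ is a subsemigroup that is a group. Let $\delta(S)$ be the largest diameter of a subgroup of $S$ relative to any of its generating sets; inverses of generators are not allowed. Put $\delta_n=\delta(\Sym(n))$.

Babai and Seress \cite{BS} proved that, for any subset $X$ of $\Sym(n)$, every element of $\langle X\rangle$ is a product of at most $\exp((1+o(1))\sqrt{n\ln n})$ elements of $X\cup X^{-1}$. By Landau's theorem \cite{Landau}, the same expression bounds the order of an element of $\Sym(n)$. Replacing each inverse by a positive power, we obtain
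\begin{equation}\label{eq:delta}
\delta_n\leq\exp\big((2+o(1))\sqrt{n\ln n}\big)=2^{o(n)}.\tag{$\ast$}
\end{equation}

\begin{lem}\label{lem:divide}
If $T$ is a homomorphic image of a submonoid of a finite monoid $S$, then $\delta(T)\leq\delta(S)$.
\end{lem}

\begin{proof}
Let $H$ be a subgroup of $T$ generated by $X$. Let $R\subseteq S$ be the preimage of $H$, and let $e$ be an idempotent in the minimal ideal of $R$. Then $eRe$ is a group mapping onto $H$. Choose a preimage in $eRe$ of each element of $X$. These preimages generate a subgroup of $S$ that maps onto $H$, and the claim follows.
\end{proof}

By a {\em graph} we mean a finite directed graph, possibly with multiple edges and with edges from a vertex to itself. Paths may be empty and may repeat vertices. A {\em loop} at $x$ is a path from $x$ to $x$.

\begin{defn}
A {\em representation} $V$ of a graph $\Gamma$ assigns a vector space $V_x$ to each vertex $x$, and a linear map $V_x\to V_y$ to each edge from $x$ to $y$, in such a way that the paths of $\Gamma$ induce only finitely many maps. Two paths are {\em equivalent} if they have the same endpoints and induce the same map. The least $\ell$ such that every path is equivalent to one of length at most $\ell$ is denoted by $\diam(V)$.
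\end{defn}

We use the same symbol for a path and the map it induces. If $\Sigma$ generates a finite monoid of $n\times n$ matrices, its {\em natural representation} has one vertex, carrying the space of row vectors, and one edge for each element of $\Sigma$. The diameter of this representation is $\diam(\Sigma)$.

Subrepresentations, quotients, direct sums and simple representations are defined as usual, and the Jordan--H\"older theorem holds. The {\em dual} of $V$ is the representation of the reversed graph on the spaces $V_x^*$; it is simple if $V$ is. If $L$ is simple and $0\neq v\in L_x$, then $v$ generates $L$. This has two consequences that we shall use:
\begin{itemize}[leftmargin=*]
\item for each vertex $y$, the vectors $v\lambda$, where $\lambda$ is a path from $x$ to $y$, span $L_y$;
\item $L_x$ is a simple module over the algebra spanned by the loops at $x$.
\end{itemize}

A graph homomorphism $\phi:\Gamma'\to\Gamma$ gives a representation of $\Gamma'$ with spaces $V_{\phi(x')}$, called a {\em lift} of $V$. A representation is {\em derived from} $V$ if it is a quotient of a subrepresentation of a lift of $V$. This relation is transitive.

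Let $\delta(V)$ be the maximum, over all vertices $x$, of $\delta(T_x)$, where $T_x$ is the monoid of maps induced by the loops at $x$. By Lemma \ref{lem:divide}, we have $\delta(V')\leq\delta(V)$ whenever $V'$ is derived from $V$.

\begin{lem}\label{lem:components}
For any representation $V$ of a graph $\Gamma$,
$$\diam(V)+1\leq\sum_C\big(\diam(V|_C)+1\big),$$
where $C$ runs over the strongly connected components of $\Gamma$.
\end{lem}

\begin{proof}
Every path consists of subpaths lying in distinct components, joined by single edges. Shorten each of these subpaths within its component.
\end{proof}

\section{Invertible Representations}\label{sec:inv}

A representation is {\em invertible} if every edge induces a bijection. The following bound, essentially Panteleev's argument from \cite{Panteleev}, is the base of our induction.

\begin{prop}\label{prop:inv}
If $V$ is an invertible representation of a strongly connected graph with $k$ vertices, then $\diam(V)+1\leq(2\delta(V)+2)k$.
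\end{prop}

\begin{proof}
Fix a vertex $o$. For each vertex $x$, choose paths $\alpha_x$ from $o$ to $x$ and $\beta_x$ from $x$ to $o$, each of length at most $k-1$. Let $H$ be the finite group of automorphisms of $V_o$ generated by the loops $\alpha_x\beta_x$, for all vertices $x$, and $\alpha_x\eps\beta_y$, for all edges $\eps$ from $x$ to $y$. These loops have length at most $2k-1$.

If $\pi$ is a path from $x$ to $y$ and $\eps$ is an edge from $y$ to $z$, then
$$\alpha_x\pi\eps\beta_z=(\alpha_x\pi\beta_y)(\alpha_y\beta_y)^{-1}(\alpha_y\eps\beta_z)$$
as maps. By induction on length, $\alpha_x\pi\beta_y\in H$ for every path $\pi$ from $x$ to $y$. Hence $\pi=\beta_xg\alpha_y$ as maps, where
$$g=(\alpha_x\beta_x)^{-1}(\alpha_x\pi\beta_y)(\alpha_y\beta_y)^{-1}\in H.$$
Since $g$ is a product of at most $\delta(V)$ of the chosen loops, $\pi$ is equivalent to a path of length at most $2(k-1)+\delta(V)(2k-1)$.
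\end{proof}

Suppose that $\Gamma$ is strongly connected. If all edges of a representation induce injections, or all induce surjections, then the dimension is the same at every vertex, and so the representation is invertible. It follows that subrepresentations and quotients of invertible representations are invertible. Therefore $V$ is invertible if and only if all its composition factors are.

\begin{defn}
Let $V$ be a representation of a strongly connected graph. The {\em defect} of $V$ at a vertex $x$, denoted by $d_x(V)$, is the sum of $\dim L_x$ over the non-invertible composition factors $L$ of $V$, counted with multiplicity.
\end{defn}

Since a lift of an invertible representation is invertible, lifting a composition series gives the following.

\begin{lem}\label{lem:defect}
Let $V$ be a representation of a strongly connected graph $\Gamma$.
\begin{enumerate}[leftmargin=*]
\item If $V'$ is a subrepresentation of $V$, then $d_x(V)=d_x(V')+d_x(V/V')$.
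\item If $\Gamma'$ is strongly connected and $V'$ is the lift of $V$ along $\phi:\Gamma'\to\Gamma$, then $d_{x'}(V')\leq d_{\phi(x')}(V)$.
\end{enumerate}
\end{lem}

\section{Quotients and Socles}\label{sec:socle}

We now develop the induction. A composition factor can be removed only if it lies at the top or in the socle, so we must first rule out the possibility that all non-invertible factors are trapped between invertible ones. The proof uses standard ideas from the representation theory of finite monoids; see \cite{Steinberg}.

\begin{prop}\label{prop:exposed}
Let $V$ be a non-invertible representation of a strongly connected graph. Then $V$ has a non-invertible simple quotient or a non-invertible simple subrepresentation.
\end{prop}

\begin{proof}
Let $\rho$ be the least rank of a path, and call a path {\em minimal} if it has rank $\rho$. Any path with a minimal subpath is minimal. Let $M_x$ be the sum of the images of the minimal paths ending at $x$, and let $N_x$ be the intersection of the kernels of the minimal paths starting at $x$. Then $M$ and $N$ are subrepresentations, and minimal paths induce zero on both $V/M$ and $N$. No path induces zero on a nonzero invertible representation. So, if $M\neq V$ we may take any simple quotient of $V/M$, and if $N\neq0$ we may take any simple subrepresentation of $N$.

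Suppose then that $M=V$ and $N=0$. We show that every subrepresentation $P$ has a complement. It will follow that $V$ is a direct sum of simple representations, one of which must be non-invertible.

Fix a vertex $o$. Extending a minimal path to a loop at $o$ and taking a power, we obtain a minimal loop inducing an idempotent $e$. For each loop $\lambda$ at $o$, the map $e\lambda e$ has rank $\rho$, so it restricts to a bijection of $V_oe$. These bijections form a finite group $G$, under which $P_oe$ is invariant. By Maschke's theorem, $V_oe=P_oe\oplus C$ for some $G$-invariant subspace $C$. Let $P'$ be the subrepresentation generated by $C$. Then
$$P'_oe=\sum_{\lambda}C\lambda e=\sum_{\lambda}Ce\lambda e=C,$$
where $\lambda$ runs over the loops at $o$.

Let $v\in P_x\cap P'_x$, let $\pi$ be a minimal path starting at $x$, and let $\lambda$ lead from the end of $\pi$ to $o$. Then $v\pi\lambda e\in P_oe\cap C=0$. The maps $\pi$ and $\pi\lambda e$ have the same rank, and hence the same kernel, so $v\pi=0$. Thus $v\in N_x=0$, and therefore $P\cap P'=0$.

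Now let $\pi$ be a minimal path ending at $x$, and let $\lambda$ lead from $o$ to the start of $\pi$. The maps $\pi$ and $e\lambda\pi$ have the same rank, and hence the same image. This image is $(P_oe+C)\lambda\pi$, which is contained in $P_x+P'_x$. Thus $V=M=P+P'$, as required.
\end{proof}

To remove a layer, we record in the vertices of the graph how much of that layer is still in use.

\begin{con}\label{con:peel}
Let $V$ be a representation of a strongly connected graph $\Gamma$, and let $L$ be a quotient or a subrepresentation of $V$. We define a graph $\Gamma^{\sharp}$ and a representation $V^{\sharp}$ of it.
\begin{enumerate}[leftmargin=*]
\item Suppose that $L=V/V'$. The vertices of $\Gamma^{\sharp}$ are the pairs $(x,I)$, where $I\subseteq L_x$ is the image on $L$ of a path ending at $x$. For each such pair and each edge $\eps$ from $x$ to $y$, there is an edge from $(x,I)$ to $(y,I\eps)$. The space $V^{\sharp}_{(x,I)}$ is the preimage of $I$ in $V_x$.
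\item Suppose that $L\subseteq V$. The vertices of $\Gamma^{\sharp}$ are the pairs $(y,J)$, where $J\subseteq L_y$ is the kernel on $L$ of a path starting at $y$. For each such pair and each edge $\eps$ from $x$ to $y$, there is an edge from $(x,J')$ to $(y,J)$, where $J'=\{v\in L_x : v\eps\in J\}$. The space $V^{\sharp}_{(y,J)}$ is $V_y/J$.
\end{enumerate}
In both cases the new edge carries the map induced by $\eps$, so $V^{\sharp}$ is derived from $V$.
\end{con}

\begin{lem}\label{lem:peel}
In Construction \ref{con:peel}, suppose that $L$ is simple and non-invertible. Then:
\begin{enumerate}[leftmargin=*]
\item $\diam(V)\leq\diam(V^{\sharp})$;
\item if $C$ is a strongly connected component of $\Gamma^{\sharp}$, then the defect of $V^{\sharp}|_C$ at any vertex with first coordinate $x$ is at most $d_x(V)-\dim L_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be a path in $\Gamma$ from $x$ to $y$.

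Suppose first that $L=V/V'$. Then $\pi$ lifts to a path starting at $(x,L_x)$, where $V^{\sharp}$ has the space $V_x$. Any path equivalent to this lift projects to a path equivalent to $\pi$, which proves (1). The representation $V^{\sharp}|_C$ contains the lift of $V'$. The corresponding quotient has the space $I$ at $(x,I)$, and all its edges induce surjections, so it is invertible. By Lemma \ref{lem:defect}, the defect at $(x,I)$ is at most $d_x(V')=d_x(V)-\dim L_x$.

Now suppose that $L\subseteq V$. Then $\pi$ lifts to a path from some vertex $(x,J)$ to $(y,0)$. The map induced on $V$ by the projection of any path between these two vertices is the quotient map $V_x\to V_x/J$ followed by the map induced on $V^{\sharp}$. This proves (1). The spaces $L_x/J$ form a subrepresentation of $V^{\sharp}|_C$ in which all edges induce injections, so it is invertible. The corresponding quotient is the lift of $V/L$, and (2) again follows from Lemma \ref{lem:defect}.
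\end{proof}

The cost of the construction is the number of images or kernels that have to be recorded.

\begin{defn}
Let $c\geq2$ be an integer. A representation $V$ is {\em $c$-narrow} if the following holds for every simple representation $L$ of a strongly connected graph that is derived from $V$. At each vertex $x$, the paths ending at $x$ have at most $c^{\dim L_x}$ distinct images on $L$, and the paths starting at $x$ have at most $c^{\dim L_x}$ distinct kernels on $L$.
\end{defn}

Clearly, any representation derived from a $c$-narrow one is $c$-narrow.

\begin{thm}\label{thm:socle}
If $V$ is a $c$-narrow representation of a graph $\Gamma$, then
$$\diam(V)+1\leq(2\delta(V)+2)\sum_{x}c^{\dim V_x},$$
where $x$ runs over the vertices of $\Gamma$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:components}, we may assume that $\Gamma$ is strongly connected. Since $d_x(V)\leq\dim V_x$, it suffices to prove that
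$$\diam(V)+1\leq(2\delta(V)+2)\sum_xc^{d_x(V)}.$$
We use induction on the positive integer $\sum_x(c+1)^{d_x(V)}$. If $V$ is invertible, then Proposition \ref{prop:inv} applies.

Otherwise, let $L$ be a simple quotient or subrepresentation given by Proposition \ref{prop:exposed}, put $p_x=\dim L_x$, and apply Construction \ref{con:peel}. At most $c^{p_x}$ vertices of $\Gamma^{\sharp}$ have first coordinate $x$. By Lemma \ref{lem:peel}(2), for each strongly connected component $C$ of $\Gamma^{\sharp}$, the induction parameter of $V^{\sharp}|_C$ is at most
$$\sum_xc^{p_x}(c+1)^{d_x(V)-p_x}.$$
This is less than the parameter of $V$, because some $p_x$ is positive. Moreover, $V^{\sharp}|_C$ is $c$-narrow and $\delta(V^{\sharp}|_C)\leq\delta(V)$. The inductive hypothesis, together with Lemmas \ref{lem:peel} and \ref{lem:components}, now gives
$$\diam(V)+1\leq\sum_C\big(\diam(V^{\sharp}|_C)+1\big)\leq(2\delta(V)+2)\sum_xc^{p_x}c^{d_x(V)-p_x}.$$
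This is the required inequality.
\end{proof}

\section{Narrow Representations}\label{sec:narrow}

In this section we give a criterion for being $2$-narrow. Finite monoids in which $(ef)^{\omega}=(fe)^{\omega}$ for all idempotents $e,f$ are known as {\em block groups}. The next lemma is a version for graphs of the familiar block-monomial form of their irreducible representations.

\begin{lem}\label{lem:atoms}
Let $L$ be a simple representation. Suppose that $(ef)^{\omega}=(fe)^{\omega}$ whenever $e$ and $f$ are idempotent maps induced by loops at the same vertex. Then, at each vertex $x$, the paths ending at $x$ have at most $2^{\dim L_x}$ images, and the paths starting at $x$ have at most $2^{\dim L_x}$ kernels.
\end{lem}

\begin{proof}
The hypothesis passes to the dual of $L$, so it suffices to count images. Let $r$ be the least nonzero rank of a path. An {\em atom} at $x$ is the image of a path of rank $r$ ending at $x$. Every path sends an atom to an atom or to $0$. Hence the atoms span a nonzero subrepresentation, which must be $L$, and the image of every path is a sum of atoms. It therefore suffices to show that the sum of the atoms at $x$ is direct, for then there are at most $\dim L_x$ of them.

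Let $T=\im\pi$ be an atom at $x$. Since $L$ is simple, there is a path $\lambda$ from $x$ to the start of $\pi$ such that $T\lambda\pi\neq0$. Then $T\lambda\pi=T$, and so $e_T=(\lambda\pi)^{\omega}$ is an idempotent with image $T$.

Let $T'$ be an atom at $x$ with $T'e_T\neq0$. Then $T'e_T$ is an atom, so $T'\cap\ker e_T=0$. By simplicity, there is a loop $\mu$ at $x$ such that $g=e_T\mu e_{T'}$ is nonzero. Thus $g$ has rank $r$, kernel $\ker e_T$ and image $T'$. As $g$ is injective on $T'$, the idempotent $h=g^{\omega}$ has the same kernel and image as $g$. Since the idempotents $h$ and $e_T$ have the same kernel, we have $he_T=e_T$ and $e_Th=h$. Hence
$$e_T=(he_T)^{\omega}=(e_Th)^{\omega}=h,$$
and so $T'=T$. We have shown that $e_T$ fixes $T$ pointwise and annihilates every other atom at $x$. Therefore the sum is direct.
\end{proof}

\begin{prop}\label{prop:trace}
Let $V$ be a representation. Suppose that
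$$\tr\big((ef)^{\omega}u\big)=\tr\big((fe)^{\omega}u\big)$$
whenever $e,f,u$ are maps induced by loops at the same vertex and $e,f$ are idempotent. Then $V$ is $2$-narrow.
\end{prop}

\begin{proof}
Let $L$ be a simple representation derived from $V$ along $\phi:\Gamma'\to\Gamma$. We verify the hypothesis of Lemma \ref{lem:atoms} at a vertex $x'$ with $L_{x'}\neq0$. Take two loops at $x'$ inducing idempotents on $L_{x'}$. After replacing them by powers, we may assume that they induce idempotents $e,f$ on $V_{\phi(x')}$ as well.

Let $\mathcal{A}$ be the algebra of endomorphisms of $V_{\phi(x')}$ spanned by the loops of $\Gamma'$ at $x'$, and put $z=(ef)^{\omega}-(fe)^{\omega}\in\mathcal{A}$. Every element of the right ideal $z\mathcal{A}$ has trace zero, and hence so do all its positive powers. In characteristic zero this implies that $z\mathcal{A}$ consists of nilpotent elements. Thus $z$ lies in the Jacobson radical of $\mathcal{A}$, and so it annihilates the simple module $L_{x'}$.
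\end{proof}

Combining this with Theorem \ref{thm:socle}, we obtain:

\begin{cor}
If $\Sigma$ generates a finite block group $S$ of $n\times n$ matrices, then $\diam(\Sigma)<(2\delta(S)+2)2^n$.
\end{cor}

Theorem \ref{thm:socle} cannot be applied directly to monoids of nonnegative matrices, as the following example shows.

\begin{ex}\label{ex:Tn}
The full transformation monoid of degree $n\geq2$ acts irreducibly on the space of row vectors with coordinate sum zero. The kernel of a transformation on this space consists of the vectors that sum to zero on each of its fibres. So there are as many kernels as there are partitions of an $n$-set. Consequently, no constant $c$ makes the natural representation $c$-narrow for all $n$.
\end{ex}

\section{Bounds for Nonnegative Matrices}\label{sec:main}

To overcome the obstacle in Example \ref{ex:Tn}, we shall pass to a derived representation whose matrices have no zero rows or columns. We first collect some facts about nonnegative matrices. The {\em support} of such a matrix $g$ is the relation $\{(i,j) : g_{ij}>0\}$. Parts (2) and (3) below are contained in the work of Flor \cite{Flor}; we include the short proofs.

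\begin{lem}\label{lem:nonneg}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Among nonnegative square matrices with finitely many distinct powers, the trace is determined by the support.
\item The support of a nonnegative idempotent matrix with no zero row or column is an equivalence relation.
\item If $S$ is a finite monoid of nonnegative $n\times n$ matrices, then $\delta(S)\leq\delta_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g$ be such a matrix. After a permutation of the indices, $g$ is block triangular and each diagonal block is irreducible (in the sense of Perron and Frobenius) or zero. The positions and periods of these blocks depend only on the support. Consider a nonzero irreducible block of period $k$. Its nonzero eigenvalues are roots of unity, so its spectral radius is $1$. By the Perron--Frobenius theorem \cite[Section 8.4]{HJ}, its eigenvalues of modulus $1$ are precisely the $k$th roots of unity, each with multiplicity one. So its trace is $1$ if $k=1$, and is $0$ otherwise.

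(2) Let $e$ be such a matrix. Its support is transitive, since $e^2=e$. Let $\alpha$ be the sum of the rows of $e$, and let $\beta$ be the sum of its columns. These vectors are strictly positive, and $\alpha e=\alpha$ and $e\beta=\beta$. The numbers $m_{ij}=\alpha_ie_{ij}\beta_j$ therefore satisfy
$$\sum_jm_{ij}=\alpha_i\beta_i=\sum_jm_{ji}\qquad\text{for all }i.$$
So they form a circulation that is positive exactly on the support, and hence every pair in the support lies on a directed cycle. By transitivity, the support is symmetric. As there is no zero row, it is also reflexive.

(3) Let $G$ be a subgroup of $S$ with identity $e$. Then $G$ acts by linear automorphisms on the pointed cone $\R_{\geq0}^ne$. This cone is generated by the rows of $e$, so it has at most $n$ extreme rays, and $G$ permutes them. If $g\in G$ fixes each ray, then it scales each by a positive root of unity. So $g$ fixes $\im e$ pointwise, and $g=eg=e$. Thus $G$ embeds in $\Sym(n)$.
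\end{proof}

\begin{prop}\label{prop:full}
Let $V$ be a real representation in which, with respect to fixed bases, every edge is given by a nonnegative matrix with no zero row or column.
\begin{enumerate}[leftmargin=*]
\item $V$ is $2$-narrow.
\item If all these matrices have integer entries, then $V$ is invertible on each strongly connected component.
\end{enumerate}
\end{prop}

\begin{proof}
Every path is also given by a nonnegative matrix with no zero row or column.

(1) Let $e,f,u$ be induced by loops at the same vertex, with $e,f$ idempotent. By Lemma \ref{lem:nonneg}(2), the supports of $e$ and $f$ are equivalence relations. For all large $k$, the supports of $(ef)^k$ and $(fe)^k$ are both equal to the join of these two relations. Hence $(ef)^{\omega}u$ and $(fe)^{\omega}u$ have the same support. By Lemma \ref{lem:nonneg}(1) they have the same trace, and Proposition \ref{prop:trace} applies.

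(2) Let $g$ be induced by a loop, and put $e=g^{\omega}$. By Lemma \ref{lem:nonneg}(2), the support of $e$ is an equivalence relation. If the class of $i$ has $k$ elements, then
$$e_{ii}=\sum_je_{ij}e_{ji}\geq e_{ii}^2+k-1.$$
Since $e_{ii}\geq1$, we have $k=1$ and $e_{ii}=1$. Thus $e$ is the identity, and every loop induces a bijection. An edge inside a strongly connected component is the first edge of some loop and the last edge of some loop, so it too induces a bijection.
\end{proof}

In particular, a finite monoid of doubly stochastic $n\times n$ matrices has diameter at most $2^{n+o(n)}$. The general case is reduced to Proposition \ref{prop:full} by the following construction.

\begin{con}\label{con:support}
Let $\Sigma$ generate a finite monoid of nonnegative $n\times n$ matrices. Let $Q=\{1,\dots,n\}$, and let $\bb_1,\dots,\bb_n$ be the standard basis of $\R^n$. For $A\subseteq Q$, write $\R^A$ for the span of $\{\bb_i : i\in A\}$.

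The graph $\Delta$ has as its vertices the pairs $(A,U)$ with $U\subseteq A\subseteq Q$. For $a\in\Sigma$, there is an edge labelled $a$ from $(A,U)$ to $(A',U')$ precisely when
$$A'=\{j : a_{ij}>0\text{ for some }i\in A\}\quad\text{and}\quad U=\{i\in A : a_{ij}>0\text{ for some }j\in U'\}.$$
In this case $a$ maps $\R^A$ into $\R^{A'}$ and $\R^{A\setminus U}$ into $\R^{A'\setminus U'}$. We therefore obtain a representation $W$ of $\Delta$, derived from the natural one, with
$$W_{(A,U)}=\R^A/\R^{A\setminus U}\cong\R^U.$$
The edge above is given by the $U\times U'$ submatrix of $a$.
\end{con}

\begin{lem}\label{lem:support}
In Construction \ref{con:support}:
\begin{enumerate}[leftmargin=*]
\item the matrix of each edge has no zero row or column;
\item $\diam(\Sigma)\leq\diam(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the definition of $U$, there is no zero row. If $j\in U'$, then $j\in A'$, so $a_{ij}>0$ for some $i\in A$, and this $i$ belongs to $U$. Hence there is no zero column.

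(2) Consider a product $a_1\cdots a_m$ of generators. Put $A_0=Q$, and define $A_1,\dots,A_m$ in turn by the first condition in the definition of an edge. Then put $U_m=A_m$, and define $U_{m-1},\dots,U_0$ in turn by the second. This gives a path labelled $a_1,\dots,a_m$ from $(Q,U_0)$ to $(A_m,A_m)$.

Now let $s$ be the product of the labels along any path between these two vertices. Then $s$ maps $\R^n$ into $\R^{A_m}$ and annihilates $\R^{Q\setminus U_0}$. So $s$ is determined by the map that the path induces on $W$. Equivalent paths between these vertices therefore give the same product.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
For every $n\geq1$,
$$D_{\R}(n)<(2\delta_n+2)\,4^n\qquad\text{and}\qquad D_{\N}(n)<(2\delta_n+2)\,3^n.$$
In particular, $D_{\R}(n)\leq4^{n+o(n)}$ and $D_{\N}(n)\leq3^{n+o(n)}$.
\end{thm}

\begin{proof}
Let $\Sigma$ generate a finite monoid of nonnegative $n\times n$ matrices, and let $W$ be as in Construction \ref{con:support}. By Lemma \ref{lem:nonneg}(3), we have $\delta(W)\leq\delta_n$. By Lemma \ref{lem:support}(1) and Proposition \ref{prop:full}(1), $W$ is $2$-narrow. Hence Lemma \ref{lem:support}(2) and Theorem \ref{thm:socle} give
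$$\diam(\Sigma)+1\leq(2\delta_n+2)\sum_{U\subseteq A\subseteq Q}2^{|U|}=(2\delta_n+2)\,4^n.$$

If the entries are integers, then $W$ is invertible on each strongly connected component of $\Delta$, by Proposition \ref{prop:full}(2). Since $\Delta$ has $3^n$ vertices, Proposition \ref{prop:inv} and Lemma \ref{lem:components} give $\diam(\Sigma)+1\leq(2\delta_n+2)\,3^n$. The final assertion follows from \eqref{eq:delta}.
\end{proof}

The integer argument does not apply to real entries, because loops need no longer be invertible. For instance, the $2\times2$ matrix with all entries $\frac12$ is a singular idempotent with no zero row or column.

Exponential lower bounds are known from \cite{WS,Panteleev}. We include a binary counter of the usual kind, since we shall need a triangular example in the next section.

\begin{ex}\label{ex:counter}
Let $n\geq2$. For $i\in\{1,\dots,n-1\}$, define an upper triangular $0$--$1$ matrix $a_i$ by
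$$\bb_ja_i=\begin{cases}
\bb_j&\text{if }j<i\text{ or }j=n,\\
\sum_{i<k<n}\bb_k&\text{if }j=i,\\
\bb_n&\text{if }i<j<n.
\end{cases}$$
Give $\bb_j$ the weight $2^{n-j}$. No $a_i$ increases the weight of a nonnegative vector. So the entries of all products are bounded, and these matrices generate a finite monoid.

Let $v=\bb_1+\dots+\bb_{n-1}$, and consider a product $s$ of generators with $vs=0$. Since $\bb_n$ is fixed by every generator, no prefix of this product sends $v$ to a vector with nonzero last coordinate. It follows by induction that each prefix sends $v$ to $\sum_{j\in X}\bb_j$ for some $X\subseteq\{1,\dots,n-1\}$, and that the next factor $a_i$ satisfies $j\leq i$ for all $j\in X$. If $i\notin X$, then this factor leaves $X$ unchanged. If $i=\max X$, then it decreases $\sum_{j\in X}2^{n-1-j}$ by exactly $1$.

This sum is initially $2^{n-1}-1$. Hence a product $s$ with $vs=0$ exists, and every such product has at least $2^{n-1}-1$ factors.
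\end{ex}

\begin{cor}
Both $D_{\N}(n)$ and $D_{\R}(n)$ are $2^{\Theta(n)}$.
\end{cor}

It would be interesting to know whether $D_{\N}(n)$ and $D_{\R}(n)$ are in fact $2^{n+o(n)}$, as is the case for transformation semigroups.

\section{Triangular and Block Triangular Monoids}\label{sec:blocks}

Theorem \ref{thm:socle} also applies to matrices with entries of both signs. Let $S$ be a finite monoid of rational $n\times n$ matrices. We say that $S$ has {\em block size at most $d$} if every composition factor of the $S$-module $\Q^n$ has dimension at most $d$. Equivalently, $S$ is conjugate over $\Q$ to a monoid of block triangular matrices with diagonal blocks of size at most $d$. The proof of the next lemma uses Minkowski's reduction modulo $3$; compare the bound $3^{n^2}$ on the size of irreducible monoids in \cite{KR}.

\begin{lem}\label{lem:lattice}
Let $L$ be a simple rational representation, and put $p_x=\dim L_x$. Then the paths ending at $x$ have at most $3^{p_x^2}$ images, and the paths starting at $x$ have at most $3^{p_x^2}$ kernels.
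\end{lem}

\begin{proof}
By duality, it suffices to count images. Identify each $L_x$ with $\Q^{p_x}$. Let $\Lambda_x$ be the sum of the groups $\Z^{p_y}\pi$, over all vertices $y$ and all paths $\pi$ from $y$ to $x$. For $v\in L_x$, let $\|v\|$ be the largest absolute value of a coordinate of $v\pi$, over all paths $\pi$ starting at $x$. As there are only finitely many induced maps, $\Lambda_x$ is a lattice and $\|\cdot\|$ is a norm. Edges map lattices into lattices and do not increase norms.

Let $m$ be the least norm of a nonzero vector in any of these lattices, and put
$$B_x=\{v\in\Lambda_x : \|v\|\leq m\}.$$
If two distinct elements $v,v'$ of $B_x$ were congruent modulo $3\Lambda_x$, then $(v-v')/3$ would be a nonzero lattice vector of norm less than $m$. Hence $|B_x|\leq3^{p_x}$.

Each edge from $x$ to $y$ maps $B_x$ into $B_y$. So these sets span a nonzero subrepresentation, which must be $L$. The image of a path ending at $x$ is therefore spanned by a subset of $B_x$, and hence by a $p_x$-tuple of elements of $B_x$. There are at most $3^{p_x^2}$ such tuples.
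\end{proof}

\begin{thm}\label{thm:blocks}
Let $\Sigma$ generate a finite monoid $S$ of rational $n\times n$ matrices of block size at most $d$.
\begin{enumerate}[leftmargin=*]
\item We have $\diam(\Sigma)<2\cdot9^{nd}$.
\item If $d=1$, then $\diam(\Sigma)<(2n+2)2^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Every lift of the natural representation has a filtration whose factors have dimension at most $d$ at each vertex. So, by the Jordan--H\"older theorem, every simple representation $L$ derived from the natural one satisfies $\dim L_x\leq d$ for all $x$. By Lemma \ref{lem:lattice}, the natural representation is $3^d$-narrow. If $d=1$ it is $2$-narrow, since a space of dimension $p\leq1$ has $2^p$ subspaces.

Let $d_1,\dots,d_k$ be the dimensions of the composition factors of $\Q^n$, and let $G$ be a subgroup of $S$ with identity $e$. If $g\in G$ acts as $e$ does on every factor, then $g$ is unipotent and of finite order on $\im e$, so $g=e$. Thus $G$ embeds in a product of finite subgroups of the groups $\mathrm{GL}_{d_i}(\Q)$.

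By Minkowski's theorem, a finite subgroup of $\mathrm{GL}_{d_i}(\Q)$ embeds in $\mathrm{GL}_{d_i}(\Z/3\Z)$. Hence $|G|\leq3^{d_1^2+\dots+d_k^2}\leq3^{nd}$, and so $\delta(S)+1\leq3^{nd}$. If $d=1$, then $G$ is an elementary abelian $2$-group of rank at most $n$, and so $\delta(S)\leq n$. Both parts now follow from Theorem \ref{thm:socle}.
\end{proof}

Example \ref{ex:counter} and Theorem \ref{thm:blocks} together yield:

\begin{cor}
For each fixed $d\geq1$, the largest diameter of a finite monoid of rational $n\times n$ matrices of block size at most $d$ is $2^{\Theta(n)}$. For $d=1$ it lies between $2^{n-1}-1$ and $(2n+2)2^n$.
\end{cor}

\end{document}
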